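\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}

\begin{document}
\title[Riesz sets and absolutely summing operators]{Riesz sets, absolutely
summing operators and the type of a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite compact metrizable abelian group. We construct a subset
of $\widehat G$ which is a $\Lambda(q)$-set for every finite $q$, and for which
the predual of a von Neumann algebra has the associated Radon-Nikodym property
if and only if the algebra is of type I. This disproves Randrianantoanina's
conjecture that non-commutative $L^1$-spaces have this property for every Riesz
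set.

Absolutely summing operators obey the same dichotomy. From a type I
$C^*$-algebra into a space with the Radon-Nikodym property, they are limits of
finite rank operators in the $1$-summing norm. On any other $C^*$-algebra this
approximation fails for every infinite dimensional range space.
\end{abstract}

\maketitle

\section{Introduction}

An absolutely summing operator from a $C(K)$-space into a Banach space with the
Radon-Nikodym property (RNP) is nuclear \cite[Chapter VI]{DU}. A related theorem
of Dowling \cite{DO1} says that an $L^1[0,1]$-valued measure of bounded
variation on a compact metrizable abelian group has a Bochner density as soon as
its spectrum lies in a Riesz set $\Lambda$. In the terminology of \cite{DO1},
$L^1[0,1]$ has the type II-$\Lambda$-RNP.

Randrianantoanina \cite{R1} proved weak forms of both statements for an
arbitrary $C^*$-algebra $\A$. Absolutely summing operators from $\A$ into duals
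of spaces not containing $\ell^1$ are compact, and $\A^*$-valued measures of
bounded variation with spectrum in a Riesz set have relatively compact range. He
asked whether non-commutative $L^1$-spaces have the type II-$\Lambda$-RNP for
every Riesz set, and conjectured that they do. This is true when
$\Lambda=\mathbb N$, by a theorem of Haagerup and Pisier \cite{HP}. It is also
true when $\Lambda$ is a Sidon set (see \cite{EDG,DO2}), and it follows from a
theorem of Randrianantoanina and Saab \cite{RS} when the algebra is of type I.

The compactness theorem was later extended to all range spaces with the compact
range property \cite{R3}. For Hilbert space ranges, it was improved in \cite{R2}
to a factorization through an operator of the Schatten class $S^4$. The exponent
$4$ is optimal, so nuclearity cannot be expected. One can still ask for
approximation by finite rank operators in the $1$-summing norm, which for
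operators on $C(K)$ is equivalent to nuclearity.

In this paper we determine exactly when the commutative theorems extend. Our
main result (Theorem~\ref{main}) shows that the conjecture of \cite{R1} is false
for \emph{every} von Neumann algebra that is not of type I, and on every
infinite compact metrizable abelian group. One set $\Lambda$ works for all these
algebras, and it is much thinner than a general Riesz set: every scalar measure
with spectrum in $\Lambda$ has a density in $\bigcap_{q<\infty}L^q$. We also
show that approximation in the $1$-summing norm holds for all ranges with the
RNP if the algebra is of type I, and for no infinite dimensional range
otherwise.

Here is the idea behind the counterexample to the conjecture. If the $w_k(t)$
are Hermitian unitary matrices of trace zero, the partial products of
$\bigotimes_k(1+w_k(t))$ form a bounded divergent martingale in the predual of
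the hyperfinite factor. Its spectrum, like that of a Riesz product, is too
large, because each new frequency is multiplied by all the old ones. We perturb
the product so that each new frequency is multiplied by just one old frequency.
This is possible because arbitrarily many matrices with disjoint supports can be
close in trace norm to one unitary matrix (Lemma~\ref{disjoint}).

The relation between Fourier spectra and supports of matrices was exploited by
Harcharras \cite{HA} in her study of completely bounded $\Lambda(q)$-sets. It is
known from that theory that a $\Lambda(q)$-set need not be completely bounded.
This alone does not decide the conjecture, since the standard example
$\{2^i+2^j\}$ lies in $\mathbb N$ and is covered by \cite{HP}.

Our general references are \cite{DJT,DU} for Banach spaces, \cite{RU} for
harmonic analysis and \cite{TAK} for operator algebras.

\section{Preliminary Facts and Notations}

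All spaces are complex. The matrix algebra $M_n$ carries its normalized trace
$\tau$, and $\|x\|_1=\tau(|x|)$. Thus $\|x\otimes y\|_1=\|x\|_1\|y\|_1$. For any
integers $m_k\ge2$, the hyperfinite II$_1$ factor can be written as
$$\R=\overline{\bigotimes}_{k\ge1}(M_{m_k},\tau).$$
We denote by $\E_k$ the trace preserving conditional expectation onto the
product of the first $k$ factors. It is a contraction on $L^1(\R)=\R_*$, and
$\|\E_kx-x\|_1\to0$ for every $x\in L^1(\R)$.

An operator from a von Neumann algebra into a Banach space is called
\emph{normal} if it is weak* to weakly continuous.

\begin{defn}
An operator $T:X\to Y$ is $1$-summing if there is a constant $C$ such that
$$\sum_i\|Tx_i\|\le C\sup_{\|\varphi\|\le1}\sum_i|\varphi(x_i)|$$
for all finite families in $X$. The least such $C$ is $\pi_1(T)$. We say that
$T$ is \emph{$\pi_1$-approximable} if $\pi_1(T-T_n)\to0$ for some bounded finite
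rank operators $T_n:X\to Y$.
\end{defn}

Throughout, $G$ is an infinite compact metrizable abelian group with normalized
Haar measure $\lambda$. We write $G$ additively and $\widehat G$
multiplicatively. For $\Lambda\subset\widehat G$, let $M_\Lambda(G,X)$ be the
space of countably additive $X$-valued Borel measures $F$ of bounded variation
such that $\widehat F(\gamma)=\int\bar\gamma\,dF$ vanishes off $\Lambda$. The set
$\Lambda$ is a \emph{Riesz set} if all measures in $M_\Lambda(G,\mathbb C)$ are
absolutely continuous. The next definition comes from \cite{EDG,DO1}. Its
numbering is unrelated to the types of von Neumann algebras.

\begin{defn}
A Banach space $X$ has the \emph{type II-$\Lambda$-RNP} if every
$F\in M_\Lambda(G,X)$ has a Bochner density with respect to $\lambda$. It has
the \emph{type I-$\Lambda$-RNP} if this holds whenever, in addition,
$|F|\le C\lambda$ for some constant $C$.
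\end{defn}

Both properties are isomorphic invariants and pass to closed subspaces. If
$\Lambda$ is a Riesz set, they follow from the RNP.

For $2\le q<\infty$, let $\kappa_q(\Lambda)$ be the supremum of $\|f\|_q$ over
the scalar trigonometric polynomials $f$ with spectrum in $\Lambda$ and
$\|f\|_2\le1$. If $\kappa_4(\Lambda)<\infty$, the $L^1$ and $L^2$ norms are
equivalent on these polynomials, so $\Lambda$ is a Riesz set.

We need two known results. The first is due to Marcolino Nhany \cite{MN} (see
\cite[Theorem 3.5]{PX}), and the second to Randrianantoanina and Saab \cite{RS}.

\begin{prop}\label{known}
\textup{(a)} If a von Neumann algebra $\M$ is not of type I, then $L^1(\R)$ is
isometric to a $1$-complemented subspace of $\M_*$.

\textup{(b)} If $\Lambda$ is a Riesz set, $\mu$ is a finite measure and $X$ has
the type II-$\Lambda$-RNP, then so does $L^1(\mu,X)$.
\end{prop}

The next two lemmas will be used to construct a vector measure. The support of a
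matrix is the set of positions of its nonzero entries.

\begin{lem}\label{disjoint}
Let $m\ge1$ and $\delta>0$. There are $n=2^N$, a unitary $u\in M_n$ and matrices
$a_1,\dots,a_m\in M_n$ with pairwise disjoint supports such that
$\|a_l-u\|_1\le\delta$ for every $l$.
\end{lem}

\begin{proof}
For $|z|=1$ put
$$W(z)=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-z\end{pmatrix}.$$
Its singular values satisfy $s_1^2+s_2^2=2$ and $2s_1s_2=|1+z|$. Hence
$\|W(z)\|_1=\frac12(2+|1+z|)^{1/2}$, which is less than $1$ if $z\ne1$.

The matrix $u=W(1)^{\otimes N}$ is unitary. The entries of $W(z)^{\otimes N}$
are $u_{ij}z^{c(i,j)}$, with integers $c(i,j)$ independent of $z$. Define
$$a_l=\sum_{z^m=1}z^{-l}\,W(z)^{\otimes N}.$$
The $(i,j)$ entry of $a_l$ vanishes unless $c(i,j)\equiv l\pmod m$, so the
supports are disjoint. Moreover
$$\|a_l-u\|_1\le\sum_{z^m=1,\ z\ne1}\|W(z)\|_1^N,$$
and this tends to $0$ as $N\to\infty$.
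\end{proof}

\begin{lem}\label{translate}
Let $A_1,A_2,\dots$ be finite subsets of $\widehat G$. There are characters
$\theta_1,\theta_2,\dots$ such that the sets $\theta_lA_l$ are pairwise disjoint
and
$$\kappa_q\Big(\bigcup_l\theta_lB_l\Big)\le2\sqrt q\,\sup_l\kappa_q(B_l)$$
for all $q\ge2$ and all subsets $B_l\subset A_l$. The choice of $\theta_l$
depends only on $A_1,\dots,A_l$.
\end{lem}

\begin{proof}
Fix numbers $c_l>1$ with $\prod c_l^2\le2$, and put $\theta_1=1$. Suppose that
$\theta_1,\dots,\theta_{l-1}$ have been chosen. By \cite[Theorem 2.6.8]{RU},
there is a trigonometric polynomial $K$ with $\|K\|_1\le c_l$ and $\widehat K=1$
on $\bigcup_{i<l}\theta_iA_i$. Since $\widehat G$ is infinite, we can choose
$\theta_l$ so that $\widehat K=0$ on $\theta_lA_l$. This gives disjointness.

Let $f_i$ have spectrum in $\theta_iA_i$, and put $g=\sum_{i<l}f_i$. Then
$g=K*(g-f_l)$, so $\|g-f_l\|_q\ge c_l^{-1}\|g\|_q$. We use the uniform
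smoothness inequality (see \cite{BCL})
$$\|g+f_l\|_q^2+\|g-f_l\|_q^2\le2\|g\|_q^2+2(q-1)\|f_l\|_q^2.$$
As $2-c_l^{-2}\le c_l^2$, it yields
$\|g+f_l\|_q^2\le c_l^2\|g\|_q^2+2q\|f_l\|_q^2$. By induction,
$$\Big\|\sum_lf_l\Big\|_q^2\le4q\sum_l\|f_l\|_q^2$$
for finite sums. The lemma follows, since $\kappa_q$ is translation invariant
and the $f_l$ are orthogonal.
\end{proof}

The next lemma provides the blocks of a $1$-summing operator. It combines the
domination of the Hilbert-Schmidt norm by rank one functionals, as in Gordon and
Lewis \cite{GL}, with a random matrix analogue of Voiculescu's inequality for
sums of free variables \cite{VO}. We prove what we need directly.

\begin{lem}\label{block}
Let $d\ge2$ and $m=d^3$. There are an operator $T$ from $M_m$ into a finite
dimensional Hilbert space and a finitely supported probability measure $\nu$ on
the states of $M_m$, with barycenter $\tau$, such that
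\begin{equation}\label{dom}
|\tau(x)|+\|Tx\|\le(1+d^{-1/2})\int|\psi(x)|\,d\nu(\psi)\qquad(x\in M_m),
\end{equation}
while $\|T\|\le d^{-1/2}$ and $\pi_1(T|_{\ker\tau})\ge10^{-3}$.
\end{lem}

\begin{proof}
Write $M_m=M_d\otimes M_{d^2}$. Let $\mathcal Y$ be the set of symmetric
$d\times d$ matrices with zero diagonal and all other entries equal to $\pm1/d$.
We first find unitaries $U_1,\dots,U_d\in M_m$ such that
\begin{equation}\label{free}
\Big\|\sum_{j=1}^dU_j(y_j\otimes1)U_j^*\Big\|\le26
\qquad(y_1,\dots,y_d\in\mathcal Y).
\end{equation}
For $y\in\mathcal Y$, the eigenvalues $s_i$ of $y\otimes1$ satisfy $|s_i|\le1$,
$\sum s_i=0$ and $\sum s_i^2\le m/d$. Let $\xi$ be a standard complex Gaussian
vector in $\mathbb C^m$. Then $\omega=\xi/\|\xi\|$ is uniform on the sphere and
independent of $\|\xi\|$, and $\mathbb E\|\xi\|^2=m$. By Jensen's inequality,
$$\mathbb E\,e^{\pm m\langle(y\otimes1)\omega,\omega\rangle/2}
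\le\mathbb E\,e^{\pm\langle(y\otimes1)\xi,\xi\rangle/2}
=\prod_i(1\mp s_i/2)^{-1}\le e^{m/(4d)}.$$
The last step uses $-\log(1-s)\le s+s^2$ for $|s|\le1/2$.

Take the $U_j$ independent and Haar distributed, and let $Z$ be the Hermitian
sum in \eqref{free}. For fixed $y_j$ and a fixed unit vector $\zeta$, the
vectors $U_j^*\zeta$ are independent and uniform. Hence
$$\mathbb P\big(|\langle Z\zeta,\zeta\rangle|>13\big)\le2e^{m/4-13m/2}.$$
There are at most $2^m$ choices of $(y_j)$, and the sphere has a $1/4$-net with
at most $81^m$ points. Since $2\cdot162^me^{-25m/4}<1$, some choice of the $U_j$
gives $|\langle Z\zeta,\zeta\rangle|\le13$ for all $(y_j)$ and all $\zeta$ in the
net. The norm of $Z$ is at most twice the maximum over the net, which proves
\eqref{free}.

For $j\le d$ and $\sigma\in\{-1,1\}^d$, define a state on $M_m$ by
$$\psi_{j,\sigma}(x)=d^{-1}\big\langle(\mathrm{id}\otimes\tau)(U_j^*xU_j)
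\sigma,\sigma\big\rangle.$$
Let $\nu$ be the distribution of $\psi_{j,\sigma}$ for uniform $(j,\sigma)$. The
function $g_j^x(\sigma)=\psi_{j,\sigma}(x)$ is a polynomial of degree at most
two with mean $\tau(x)$. In particular $\nu$ has barycenter $\tau$. Bonami's
inequality \cite{BO} gives $\|g_j^x\|_4\le3\|g_j^x\|_2$, so
$\|g_j^x\|_2\le9\|g_j^x\|_1$ by H\"older's inequality. Put
$$Tx=\frac1{9d}(g_1^x,\dots,g_d^x)\in\ell^2_d\big(L^2(\{-1,1\}^d)\big).$$
With $b_j=\|g_j^x\|_1$ we have $|\tau(x)|\le b_j\le\|x\|$ and
$$\|Tx\|\le\frac1d\Big(\sum_jb_j^2\Big)^{1/2}
\le d^{-1/2}|\tau(x)|+\frac1d\sum_j\big(b_j-|\tau(x)|\big).$$
The first inequality gives $\|T\|\le d^{-1/2}$. The second gives \eqref{dom},
because $\int|\psi(x)|\,d\nu=d^{-1}\sum_jb_j$.

Finally, consider the $d^2(d-1)/2$ elements of $\ker\tau$ given by
$$x_{jrs}=d^{-1}U_j\big((e_{rs}+e_{sr})\otimes1\big)U_j^*
\qquad(j\le d,\ r<s\le d).$$
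For $x=x_{jrs}$ we have $g_j^x(\sigma)=2\sigma_r\sigma_s/d^2$. Therefore
$\sum\|Tx_{jrs}\|\ge(d-1)/(9d)\ge1/18$. If $\|\varphi\|\le1$, then \eqref{free},
applied to real and imaginary parts, gives $\sum|\varphi(x_{jrs})|\le52$. Thus
$\pi_1(T|_{\ker\tau})\ge1/936$.
\end{proof}

Our last lemma will handle the algebras of type I.

\begin{lem}\label{corner}
Let $T:\M\to Y$ be a normal $1$-summing operator on a von Neumann algebra. Let
$(p_\alpha)$ be a net of projections increasing to $1$, and put
$P_\alpha x=p_\alpha xp_\alpha$. Then $\pi_1(T-TP_\alpha)\to0$.
\end{lem}

\begin{proof}
Let $\A$ be the norm closure of $\bigcup_\alpha p_\alpha\M p_\alpha$. It is a
weak* dense $C^*$-subalgebra of $\M$. The inclusion extends to a normal
$*$-homomorphism $\rho$ from $\A^{**}$ onto $\M$, which has a contractive right
inverse. If $S:\M\to Y$ is normal, then $(S|_\A)^{**}=S\rho$. An operator and
its second adjoint have the same $1$-summing norm \cite[Chapter 2]{DJT}, so
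$\pi_1(S)=\pi_1(S|_\A)$. It is therefore enough to work on $\A$.

Let $p=p_\alpha$ and $\varphi\in\A^*$. For contractions $x,y\in\A$ and scalars
$a,b$, we have $\|axp+by(1-p)\|^2\le|a|^2+|b|^2$. By duality we get the familiar
inequality
$$\|\varphi(\,\cdot\,p)\|^2+\|\varphi(\,\cdot\,(1-p))\|^2\le\|\varphi\|^2,$$
and likewise for multiplication on the left. Since $x-pxp=x(1-p)+(1-p)xp$, it
follows that
$$\|\varphi-\varphi P_\alpha\|\le
2\big(\|\varphi\|^2-\|\varphi P_\alpha\|^2\big)^{1/2}.$$

By Pietsch's theorem, there is a Radon probability measure $\mu$ on the weak*
compact unit ball of $\A^*$ with $\|Tx\|\le\pi_1(T)\int|\varphi(x)|\,d\mu$ for
$x\in\A$. Hence
\begin{align*}
\pi_1(T-TP_\alpha)&\le\pi_1(T)\int\|\varphi-\varphi P_\alpha\|\,d\mu\\
&\le2\pi_1(T)\Big(\int\big(\|\varphi\|^2-\|\varphi P_\alpha\|^2\big)\,d\mu
\Big)^{1/2}.
\end{align*}
The functions $\varphi\mapsto\|\varphi P_\alpha\|^2$ are weak* lower
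semicontinuous, and they increase to $\|\varphi\|^2$ by the definition of $\A$.
Monotone convergence holds for such nets when the measure is Radon. So the last
integral tends to $0$.
\end{proof}

\section{Main Theorem}

\begin{thm}\label{main}
Let $G$ be an infinite compact metrizable abelian group. There is a Riesz set
$\Lambda_G\subset\widehat G$, with $\kappa_q(\Lambda_G)\le6q$ for all $q\ge2$,
such that the following are equivalent for every von Neumann algebra $\M$.
\begin{enumerate}
\item[(i)] $\M$ is of type I.
\item[(ii)] $\M_*$ has the type II-$\Lambda$-RNP for every Riesz set
$\Lambda\subset\widehat G$.
\item[(iii)] $\M_*$ has the type I-$\Lambda_G$-RNP.
\item[(iv)] Every normal $1$-summing operator from $\M$ into a Banach space with
the RNP is $\pi_1$-approximable.
\item[(v)] For some infinite dimensional Banach space $Y$, every compact normal
$1$-summing operator from $\M$ into $Y$ is $\pi_1$-approximable.
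\end{enumerate}
\end{thm}

Most of the work concerns the factor $\R$, for which the next two propositions
disprove (iii) and (v). Arbitrary algebras are treated afterwards.

\begin{prop}\label{measure}
There are a set $\Lambda_G\subset\widehat G$ with $\kappa_q(\Lambda_G)\le6q$ for
all $q\ge2$, and a measure $F\in M_{\Lambda_G}(G,L^1(\R))$ with
$|F|\le\frac32\lambda$, such that $F$ has no Bochner density.
\end{prop}

\begin{proof}
Put $\varepsilon_k=2^{-k-1}$. We define finite sets
$\Lambda_k\subset\widehat G$ and trigonometric polynomials $h_k$ with Hermitian
matrix values, starting from the scalar function $h_0=1$.

\emph{The frequencies.} Suppose that
$h=h_{k-1}=\sum_{\gamma\in\Phi}\gamma\,\widehat h(\gamma)$ is given, with $\Phi$
finite. Lemma~\ref{disjoint} provides $n=n_k$, a unitary $u\in M_n$ and
disjointly supported matrices $(a_\gamma)_{\gamma\in\Phi}$ such that
\begin{equation}\label{close}
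\sum_{\gamma\in\Phi}\|\widehat h(\gamma)\|_1\,\|a_\gamma-u\|_1\le\varepsilon_k.
\end{equation}
For each position $(i,j)$, choose $\gamma_{ij}\in\Phi$ such that
$a_\gamma(i,j)=0$ for $\gamma\ne\gamma_{ij}$.

Apply Lemma~\ref{translate} to $n$ copies of $\Phi$, and call the resulting
characters $\alpha_1,\dots,\alpha_n$. Since $\kappa_q=1$ for a singleton, the
sets
$$C_{k,j}=\{\alpha_i\gamma_{ij}:i\le n\}\qquad(j\le n)$$
satisfy $\kappa_q(C_{k,j})\le2\sqrt q$.

We also apply Lemma~\ref{translate} to the single sequence
$$C_{1,1},\dots,C_{1,n_1},\ C_{2,1},\dots,C_{2,n_2},\ \dots$$
formed by the sets from all stages. Each translation depends only on the sets
listed up to that point. So at stage $k$ we obtain the translations
$\beta_1,\dots,\beta_n$ attached to $C_{k,1},\dots,C_{k,n}$. Put
$\Lambda_k=\bigcup_j\beta_jC_{k,j}$.

When the induction is complete, the $\Lambda_k$ are pairwise disjoint and their
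union $\Lambda^+$ satisfies $\kappa_q(\Lambda^+)\le4q$. We take
$$\Lambda_G=\{1\}\cup\Lambda^+\cup(\Lambda^+)^{-1}.$$
Splitting a polynomial into three orthogonal parts gives
$\kappa_q(\Lambda_G)\le(1+32q^2)^{1/2}\le6q$.

\emph{The polynomials.} We return to stage $k$. Put
$D(t)=\operatorname{diag}(\alpha_i(t))$, $D'(t)=\operatorname{diag}(\beta_j(t))$
and
\begin{align*}
g(t)&=\sum_{\gamma\in\Phi}\gamma(t)\,\widehat h(\gamma)\otimes
D(t)a_\gamma D'(t)\\
&=\sum_{i,j}(\alpha_i\beta_j\gamma_{ij})(t)\,a_{\gamma_{ij}}(i,j)\,
\widehat h(\gamma_{ij})\otimes e_{ij}.
\end{align*}
The second expression shows that $g$ has spectrum in $\Lambda_k$. Using the
matrix units of $M_2$, define
$$\Delta_k=g\otimes e_{12}+g^*\otimes e_{21},\qquad
h_k=h_{k-1}\otimes1_{2n}+\Delta_k.$$
Then $h_k$ has Hermitian values, and $\Delta_k$ has spectrum in
$\Lambda_k\cup\Lambda_k^{-1}$. This completes the induction.

To estimate the norms, let $v=DuD'$ and $w=v\otimes e_{12}+v^*\otimes e_{21}$.
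For each $t$, the matrix $w(t)$ is a Hermitian unitary of trace zero. Hence
$\|w(t)\|_1=\|1+w(t)\|_1=1$. By \eqref{close}, the function $r=g-h\otimes v$
satisfies $\|r(t)\|_1\le\varepsilon_k$. As $h$ is Hermitian,
$$\|\Delta_k(t)-h(t)\otimes w(t)\|_1
=\|r(t)\otimes e_{12}+r(t)^*\otimes e_{21}\|_1\le\varepsilon_k.$$
Thus $h_k(t)$ is within $\varepsilon_k$ of $h_{k-1}(t)\otimes(1+w(t))$. It
follows that both $\|h_k(t)\|_1$ and $\|\Delta_k(t)\|_1$ differ from
$\|h_{k-1}(t)\|_1$ by at most $\varepsilon_k$. Since
$\sum_{k\ge1}\varepsilon_k=1/2$,
\begin{equation}\label{bounds}
\|h_k(t)\|_1\le\tfrac32,\qquad\|\Delta_k(t)\|_1\ge\tfrac12
\qquad(t\in G,\ k\ge1).
\end{equation}

\emph{The measure.} Regard the $h_k$ as functions with values in
$\R=\overline\bigotimes_kM_{2n_k}$. We have $\E_{k-1}\Delta_k=0$, so
$\E_kh_l=h_k$ for $l\ge k$. By \eqref{bounds}, the operators
$$V_k:L^1(G)\to L^1(\R),\qquad V_kf=\int fh_k\,d\lambda,$$
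have norm at most $3/2$. A given character lies in
$\Lambda_k\cup\Lambda_k^{-1}$ for at most two values of $k$. So $V_kf$ is
eventually constant when $f$ is a trigonometric polynomial, and $(V_k)$
converges strongly to an operator $V$.

Put $F(B)=V(\chi_B)$. Then $|F|\le\frac32\lambda$, and
$\widehat F(\gamma)=\lim_k\widehat h_k(\gamma)=0$ for $\gamma\notin\Lambda_G$.
Moreover $\E_kF(B)=\int_Bh_k\,d\lambda$ for every Borel set $B$. If $F$ had a
Bochner density $h_\infty$, then for almost every $t$ we would have
$$h_k(t)=\E_kh_\infty(t)\longrightarrow h_\infty(t)\quad\text{in }L^1(\R).$$
This contradicts the second inequality of \eqref{bounds}.
\end{proof}

\begin{prop}\label{operator}
For every infinite dimensional Banach space $Y$, there is a compact normal
operator $S:\R\to Y$ such that $\pi_1(S)\le3$ and $\pi_1(S-S_0)\ge10^{-4}$ for
every finite rank operator $S_0:\R\to Y$.
\end{prop}

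\begin{proof}
Let $T_k:M_{m_k}\to H_k$ and $\nu_k$ be given by Lemma~\ref{block} with $d=4^k$.
Write $\R=\overline\bigotimes_kM_{m_k}$, and let $Q_k$ be the trace preserving
conditional expectation onto the $k$-th factor. For $x\in\R$, put
$I_0(x)=|\tau(x)|$ and
$$I_n(x)=\int\big|(\psi_1\otimes\dots\otimes\psi_n)(\E_nx)\big|\,
d\nu_1(\psi_1)\cdots d\nu_n(\psi_n).$$
Apply \eqref{dom} to the matrix
$y=(\psi_1\otimes\dots\otimes\psi_{n-1}\otimes\mathrm{id})(\E_nx)$, and integrate
in $\psi_1,\dots,\psi_{n-1}$. The integral of $|\tau(y)|$ is $I_{n-1}(x)$. The
integral of $y$ is $Q_nx$, because each $\nu_k$ has barycenter $\tau$. We obtain
$$I_{n-1}(x)+\|T_nQ_nx\|\le(1+2^{-n})I_n(x).$$
By induction,
$$\sum_{k\le n}\|T_kQ_kx\|\le\prod_{k\le n}(1+2^{-k})\,I_n(x)\le3I_n(x).$$
Now $I_n(x)$ is an average of $|\psi(x)|$ over states $\psi$ of $\R$. Hence, for
any finite family $(x_i)$,
\begin{equation}\label{sum}
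\sum_i\sum_{k\ge1}\|T_kQ_kx_i\|\le3\sup_{\|\varphi\|\le1}\sum_i|\varphi(x_i)|.
\end{equation}

Next we choose subspaces $Y_k\subset Y$ and isomorphisms $J_k:H_k\to Y_k$ with
$\frac12\|\xi\|\le\|J_k\xi\|\le\|\xi\|$, such that
\begin{equation}\label{apart}
\|y-y'\|\ge\tfrac12\|y\|\qquad(y\in Y_k,\ y'\in Y_l,\ k<l).
\end{equation}
This is Mazur's argument. Given $Y_1,\dots,Y_{l-1}$, take finitely many norm one
functionals which are $\frac12$-norming for their sum. Dvoretzky's theorem
provides $Y_l$ inside the intersection of the kernels.

Define $S=\sum_kJ_kT_kQ_k$. The series converges in norm since
$\|T_k\|\le2^{-k}$, so $S$ is compact and normal. By \eqref{sum},
$\pi_1(S)\le3$.

Let $S_0$ have finite dimensional range $Z$, and let $P:Y\to Y/Z$ be the
quotient map. There is a $k$ such that $\|Py\|\ge\|y\|/5$ for all $y\in Y_k$.
Otherwise we could find unit vectors $y_k\in Y_k$ and $z_k\in Z$ with
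$\|y_k-z_k\|<1/5$ for all $k$. By \eqref{apart}, $(z_k)$ would be a bounded
$1/10$-separated sequence in $Z$, which is impossible.

For this $k$, let $x$ be an element of trace zero in the $k$-th factor. Then
$Q_lx=0$ for $l\ne k$, so
$$\|(S-S_0)x\|\ge\|PJ_kT_kx\|\ge\tfrac1{10}\|T_kx\|.$$
Lemma~\ref{block} now gives $\pi_1(S-S_0)\ge10^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Lambda_G$ from Proposition~\ref{measure}. It is a Riesz set, so (ii)
implies (iii). The choice $Y=\ell^2$ shows that (iv) implies (v).

Suppose that $\M$ is not of type I. By Proposition~\ref{known}(a), there are
contractions $j:L^1(\R)\to\M_*$ and $r:\M_*\to L^1(\R)$ with $rj=\mathrm{id}$.
If $F$ is the measure of Proposition~\ref{measure}, then $jF$ has no Bochner
density, because $F=r(jF)$. So (iii) fails. Given an infinite dimensional $Y$,
let $S$ be the operator of Proposition~\ref{operator}. Then $Sj^*:\M\to Y$ is
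compact, normal and $1$-summing. It is not $\pi_1$-approximable, because
$S=(Sj^*)r^*$. So (v) fails too.

Suppose now that $\M$ is of type I. Then $\M_*$ is an $\ell^1$-sum of spaces
$L^1(\mu_i,S^1(H_i))$, where the $\mu_i$ are finite measures and $S^1$ denotes
the trace class. Each separable subspace of $\M_*$ therefore embeds into
$L^1(\mu,S^1(\ell^2))$ for some finite measure $\mu$. A measure of bounded
variation on $G$ has separable range, and $S^1(\ell^2)$ has the RNP. Thus (ii)
follows from Proposition~\ref{known}(b).

For (iv), let $T:\M\to Y$ be normal and $1$-summing, where $Y$ has the RNP.
Write $1$ as a sum of orthogonal abelian projections, and let $(p_\alpha)$ be
the net of finite partial sums. Each $p_\alpha\M p_\alpha$ is a finite direct
sum of matrix algebras over abelian von Neumann algebras. As a Banach space it
is isomorphic to a $C(K)$-space, so the restriction of $T$ to it is nuclear
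\cite[Chapter VI]{DU}. Hence $TP_\alpha$ is nuclear, and in particular
$\pi_1$-approximable. By Lemma~\ref{corner}, $T$ is $\pi_1$-approximable as
well.
\end{proof}

\noindent{\bf Remark.} The bound $6q$ cannot be replaced by $C\sqrt q$. By a
theorem of Pisier \cite{PI}, that growth characterizes Sidon sets. For a Sidon
set $\Lambda$, every Banach space not containing $c_0$ has the type
I-$\Lambda$-RNP (see \cite{EDG,DO2}), and this includes all von Neumann algebra
preduals.

\section{Applications to $C^*$-algebras and vector measures}

We first state the theorem in the setting of \cite{R1}. It tells us when the two
compactness results of that paper can be raised to their commutative strength.

\begin{cor}\label{cstar}
The following are equivalent for a $C^*$-algebra $\A$.
\begin{enumerate}
\item[(i)] $\A$ is of type I.
\item[(ii)] For every Riesz set $\Lambda\subset\widehat G$, every measure in
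$M_\Lambda(G,\A^*)$ has a Bochner density.
\item[(iii)] Every $1$-summing operator from $\A$ into a Banach space with the
RNP is $\pi_1$-approximable.
\item[(iv)] For some infinite dimensional Banach space $Y$, every compact
$1$-summing operator from $\A$ into $Y$ is $\pi_1$-approximable.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $\A$ is of type I if and only if $\A^{**}$ is a type I von Neumann
algebra. Since $1$-summing operators are weakly compact, $T\mapsto T^{**}$ is a
bijection from the $1$-summing operators $\A\to Y$ onto the normal $1$-summing
operators $\A^{**}\to Y$. It preserves rank, compactness and $\pi_1$, and its
inverse is restriction. So $T$ is $\pi_1$-approximable if and only if $T^{**}$
is. Now apply Theorem~\ref{main} to $\A^{**}$.
\end{proof}

The next application is a theorem of F. and M. Riesz type for group actions, in
the spirit of Forelli's theorem on analytic measures \cite{FO}.

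\begin{cor}
Let $(\sigma_t)$ be a point-norm continuous action of $G$ on a $C^*$-algebra
$\A$, and let $\varphi\in\A^*$. Assume that the functions
$t\mapsto\varphi(\sigma_tx)$, $x\in\A$, have spectrum in a fixed Riesz set
$\Lambda$. If $\A$ is of type I, then $t\mapsto\varphi\circ\sigma_t$ is norm
continuous. On the CAR algebra this conclusion fails, with $\Lambda=\Lambda_G$,
for some product type action and some Hermitian $\varphi$.
\end{cor}

\begin{proof}
The formula $F_\varphi(B)(x)=\int_B\varphi(\sigma_tx)\,d\lambda(t)$ defines a
measure in $M_\Lambda(G,\A^*)$. Let $(K_n)$ be a bounded approximate identity of
trigonometric polynomials, and put $\varphi_n=(K_n*F_\varphi)(0)$. Then
$(K_n*F_\varphi)(t)=\varphi_n\circ\sigma_t$. So each $\varphi_n$ has a norm
continuous orbit, and
$$\|\varphi_n-\varphi_m\|=\|K_n*F_\varphi-K_m*F_\varphi\|_{L^1(G,\A^*)}.$$
If $\A$ is of type I, then $F_\varphi$ has a Bochner density by
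Corollary~\ref{cstar}. Hence $(\varphi_n)$ converges in norm. Its weak* limit is
$\varphi$, which proves the first assertion.

For the second, we use the notation from the proof of
Proposition~\ref{measure}. The $n_k$ are powers of $2$, so the $C^*$-tensor
product $\A=\bigotimes_kM_{2n_k}$ is the CAR algebra. Define unitary
representations of $G$ by $\rho_0=1$ and
$$\rho_k=\rho_{k-1}\otimes\big(D\otimes e_{11}+(D')^*\otimes e_{22}\big),$$
with $D,D'$ taken from stage $k$. We claim that
$h_k(t)=\rho_k(t)h_k(0)\rho_k(t)^*$. Indeed, this identity for $h=h_{k-1}$ gives
$\rho_{k-1}(t)\widehat h(\gamma)\rho_{k-1}(t)^*=\gamma(t)\widehat h(\gamma)$, and
the definition of $g$ then gives it for $h_k$.

On the first $k$ factors, put $\sigma_tx=\rho_k(t)^*x\rho_k(t)$ and
$\varphi(x)=\tau(h_k(0)x)$. These formulas are consistent as $k$ varies. They
define a product type action and, by \eqref{bounds}, a bounded Hermitian
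functional. On the first $k$ factors we have $\varphi(\sigma_tx)=\tau(h_k(t)x)$.
So $F_\varphi$ is the measure $F$ of Proposition~\ref{measure}, with $L^1(\R)$
viewed as a closed subspace of $\A^*$. A norm continuous orbit would be a
Bochner density for $F$. Such a density takes almost all its values in
$L^1(\R)$, which is impossible.
\end{proof}

It is known that $L^1(\R)$ does not embed into $L^1([0,1],S^1(\ell^2))$ (see
\cite{HRS}). Our last result shows that the trace class can be replaced here by
any space with the RNP.

\begin{cor}
Let $\M$ be a von Neumann algebra with separable predual. Then $\M$ is of type I
if and only if $\M_*$ embeds isomorphically into $L^1(\mu,X)$ for some finite
measure $\mu$ and some Banach space $X$ with the RNP.
\end{cor}

\begin{proof}
If $\M$ is of type I, take $X=S^1(\ell^2)$. Conversely, $L^1(\mu,X)$ has the
type II-$\Lambda_G$-RNP by Proposition~\ref{known}(b). So does $\M_*$, and
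Theorem~\ref{main} applies.
\end{proof}

Theorem~\ref{main} and the remark after it leave one range of exponents
undecided.

\medskip
\noindent{\bf Question:} What is the infimum of the numbers $s$ for which there
is a set $\Lambda$ with $\kappa_q(\Lambda)=O(q^s)$ such that $L^1(\R)$ fails the
type I-$\Lambda$-RNP? It lies between $1/2$ and $1$.

\end{document}
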